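# A short proof that PSU(3,q) is not the socle of a point- and line-primitive group of a generalized quadrangle

Claude

*Autonomous unpublished manuscript*

**Abstract.** Lu, Zhang and Zou proved that a group with socle PSU(3,q), q ≥ 3, cannot act primitively on both the points and the lines of a finite thick generalized quadrangle. Their proof needs long Diophantine calculations and computer searches. We give a short proof that can be checked by hand. It studies the fixed structure of a single element of order 3, whose centralizer in SU(3,q) is abelian.

## 1. Introduction

**Theorem** (Lu–Zhang–Zou [6]). *Let $G$ be a group of automorphisms of a finite thick generalized quadrangle. If $G$ is primitive on both points and lines, then the socle of $G$ is not $\mathrm{PSU}(3,q)$ with $q\ge3$.*

**Previous work.** Bamberg, Giudici, Morris, Royle and Spiga [1] showed that a point- and line-primitive group is almost simple. Feng and Lu [4] treated the socle $\mathrm{PSL}(2,q)$, and Ou and Lu [7] treated $\mathrm{PSp}(4,q)$. Burness, Feng and Lu [3] have classified the examples that are also flag-transitive, but they rely on [6] for the socle $\mathrm{PSU}(3,q)$.

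To my knowledge, the proof in [6] is the only previous proof of the Theorem. It runs through pairs of maximal subgroups. For most pairs it shows that the equations for the numbers of points and lines have no solution. This takes computer searches, one extending to $q=38096$, and congruence calculations of up to seventeen steps, repeated for several subfield degrees.

**What is new.** We prove the full theorem without a computer and without any lemma of [6]. After a few quick exclusions, every possible stabilizer contains a conjugate of the cyclic permutation matrix. The centralizer of this matrix is abelian and has at most six orbits on the fixed points and at most six on the fixed lines. An elementary lemma then bounds a parameter of the fixed quadrangle by 11, independently of $q$. This replaces the analysis of pairs of subgroups by short checks on one stabilizer at a time. One degenerate configuration remains, and an involution eliminates it.

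**Credit.** The idea of letting an abelian centralizer act on a fixed structure comes from [4] and [6]. There the abelian group must be transitive on both fixed points and fixed lines. In [6] the idea rests on a theorem of Ghinelli [5] and is applied to some pairs of stabilizers of the same type, once with an element of order 3. Fixed structures with two orbits are considered in [7]. Our Lemma 1 needs no transitivity. Its proof is the folklore hexagon argument for abelian groups acting on graphs.

## 2. Preliminaries

### Quadrangles

A *vertex* is a point or a line. The incidence graph of a generalized quadrangle has no cycles of length 4 or 6. We use two standard results [8, 1.2.1–1.2.3 and 2.4.1].

**(Q1)** A quadrangle of order $(s,t)$ has $(s+1)(st+1)$ points and $(t+1)(st+1)$ lines. A point is collinear with $s(t+1)$ other points and is not collinear with the remaining $s^2t$. The dual statement holds for lines. The number $s+t$ divides $st(s+1)(t+1)$. If the quadrangle is thick, that is, $s,t\ge2$, then $s\le t^2$ and $t\le s^2$.

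**(Q2)** Suppose an automorphism fixes at least two points and at least two lines. Up to duality, its fixed structure is one of the following.

- A *star*: one fixed point, the *centre*, lies on all fixed lines and is collinear with all fixed points.
- A *grid*: the lines form two families, each of size at least 2, and the points correspond to the pairs consisting of one line from each family.
- A thick generalized quadrangle.

**Lemma 1.** *Let an abelian group $Y$ act on a generalized quadrangle. Let $O$ be an orbit of lines, with common stabilizer $Y_O$, and let $u$ be a point with $|u^Y|\ge|O|$. Then $u$ lies on at most two lines of $O$, and on at most one unless $Y_u=Y_O$.*

*Proof.* If $u$ lies on two lines of $O$, then $Y_O$ fixes their intersection $u$. Since $|Y_u|\le|Y_O|$, we get $Y_u=Y_O$. If $u$ lies on three distinct lines $L,L^a,L^b$, then $1,a,b$ are distinct modulo this subgroup. Hence
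$$u,\ L^a,\ u^a,\ L^{ab},\ u^b,\ L^b$$
is a cycle of length 6, which is impossible. ∎

We also need a standard counting lemma.

**Lemma 2.** *Let a finite group $S$ act transitively with stabilizer $H$, and let $g\in S$. The orbits of $C_S(g)$ on the fixed set of $g$ correspond bijectively to the $H$-classes in $g^S\cap H$. The orbit corresponding to the class of $h$ has stabilizers conjugate to $C_H(h)$, and so has length $|C_S(g)|/|C_H(h)|$.*

*Proof.* The coset $Ha$ is fixed by $g$ exactly when $h=aga^{-1}\in H$. The orbits and the classes are both parametrized by the double cosets $HaC_S(g)$ of such elements $a$. The stabilizer of $Ha$ in $C_S(g)$ is $C_H(h)^a$. ∎

### The unitary group

Put $S=\mathrm{SU}(3,q)$, $Z=Z(S)$, $T=S/Z$ and $d=|Z|=\gcd(3,q+1)$. A *frame* is a set of three mutually orthogonal nonisotropic 1-spaces of the natural module $V$.

Call an element of $S$ a *3-cycle* if its minimal polynomial is $X^3-1$. An element of $S$ that cyclically permutes three independent 1-spaces, possibly over an extension field, is a 3-cycle. An example is the matrix $\pi$ that cyclically permutes an orthonormal basis. The centralizer of a 3-cycle consists of polynomials in it, and so is abelian.

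We use the following facts about conjugacy classes [9, 10].

**(U1)** Similar matrices in $\mathrm{GU}(3,q)$ are conjugate in $\mathrm{GU}(3,q)$. The 3-cycles form one class of $S$, with centralizer order
$$y(q)=q^2,\quad q^2-1,\quad (q+1)^2\qquad\text{for } q\equiv0,\ 1,\ 2 \pmod 3 \text{ respectively.}$$
The group $T$ has one class of involutions. Their centralizers have order $q(q^2-1)(q+1)/d$ for odd $q$, and $q^3(q+1)/d$ for even $q$.

Like [6], we use the list of maximal subgroups [2, Tables 8.5 and 8.6].

**(U2)** Let $G$ be almost simple with socle $T$, and let $M$ be a maximal subgroup of $G$ not containing $T$. Let $H$ be the preimage of $M\cap T$ in $S$. If $q=5$, then $H$ has type (a) below or has index $50$, $175$, $525$, $750$, $1750$ or $6000$. If $q\ne5$, then $H$ has one of the following types.

| Type | $H$ | Description or necessary conditions |
|---|---|---|
| (a) | $q^{1+2}{:}(q^2-1)$ | stabilizer of an isotropic 1-space |
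| (b) | $\mathrm{GU}(2,q)$ | stabilizer of a nonisotropic 1-space |
| (c) | $(q^2-q+1){:}3$ | normalizer of an irreducible torus |
| (d) | $(q+1)^2{:}S_3$ | stabilizer of a frame |
| (e) | $Z\times\mathrm{SO}(3,q)$ | $q\ge7$ odd |
| (f) | $\mathrm{SU}(3,q_0)$ | subfield group, $q=q_0^r$, $r$ an odd prime, $(r,d)\ne(3,3)$ |
| (f⁺) | $\mathrm{SU}(3,q_0).3$ | $q=q_0^3$, $d=3$, and $H/Z$ is the subfield group $\mathrm{PGU}(3,q_0)$ |
| (g) | $3^{1+2}{:}Q_8$ | $q\ge11$ prime, $q\equiv2,5\pmod 9$ |
| (g⁺) | $3^{1+2}{:}Q_8.3$ | $q$ prime, $q\equiv8\pmod 9$, and $H/Z\cong\mathrm{ASL}(2,3)$ |
| (h) | $Z\times\mathrm{PSL}(2,7)$ | $q$ prime, $q\equiv3,5,6\pmod 7$ |
| (i) | $3{\cdot}A_6$ | $q$ prime, $q\equiv11,14\pmod{15}$ |

From now on, suppose that $G$ is a counterexample to the Theorem, acting on a quadrangle of order $(s,t)$ with $v$ points. By primitivity, $T$ is transitive on points and on lines. We let $S$ act through $T$. Both vertex stabilizers are given by (U2), and the *type* of a vertex is the type of its stabilizer. The hypotheses are self-dual, so we may interchange points and lines whenever convenient.

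## 3. Initial exclusions

**Lemma 3.** *Type (a) does not occur, and $q\ne5$. In type (f⁺) we have $q_0\ge5$. Type (b) does not occur if $d=1$.*

*Proof.* By duality it is enough to consider points. The action of type (a) is 2-transitive, so it cannot preserve collinearity.

Suppose $q=5$, or the points have type (f⁺) with $q_0=2$. The possibilities are:

| $v$ | 50 | 175 | 525 | 750 | 1750 | 6000 | 25536 |
|---|---|---|---|---|---|---|---|
| $v-1$ | $7^2$ | $2\cdot3\cdot29$ | $2^2\cdot131$ | $7\cdot107$ | $3\cdot11\cdot53$ | $7\cdot857$ | $5\cdot5107$ |

By (Q1), $s\mid v-1$, $s+1\mid v$ and $s^2<v\le(s+1)(s^3+1)$. Only $v=175$, $s=6$ survives. Then $t=4$ and there are 125 lines, contrary to (U2).

Finally, let $d=1$ and let the points be the $v=q^2(q^2-q+1)$ nonisotropic 1-spaces. An element fixing two distinct nonorthogonal points acts on their span $W$ as a scalar $\lambda$ with $\lambda^{q+1}=1$. If $W$ is nondegenerate, then $\lambda$ determines the element. If $W$ is degenerate, the element also acts as $\lambda$ on $V/W$. Then $\lambda^3=1$, so $\lambda=1$, and the element lies in the group of $q$ transvections with axis $W$. In both cases the two-point stabilizer has order at most $q+1$.

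Suppose two such points are collinear. Then
$$k:=s(t+1)\ge|\mathrm{GU}(2,q)|/(q+1)=q^3-q.$$
Since $t\le s^2$, this forces $s\ge q$. Also $s\le k/2$, so
$$v=1+k+s(k-s)>k+q(k-q)\ge q^4+q^3-2q^2-q>v,$$
a contradiction. Thus the points of a line are mutually orthogonal. Hence $s=2$ and $v\le27$, whereas $v\ge63$. ∎

## 4. The vertices fixed by a 3-cycle

Fix a 3-cycle $g$ and let $\Delta$ be its fixed structure. The abelian group $Y=C_S(g)$, of order $y=y(q)$, acts on $\Delta$.

When $d=3$, put $m=(q+1)/3$, so that $m\ge3$ and $y=9m^2$. In this case take $g=\mathrm{diag}(1,\omega,\omega^2)$ in an orthonormal basis, where $Z=\langle\omega\rangle$. We note four facts.

- $Y$ is the diagonal subgroup of $S$, and it contains exactly six 3-cycles.
- The elements of $S$ commuting with $g$ modulo $Z$ form the group $K=Y\langle\pi\rangle$. This group acts on $\Delta$.
- Every element of $K\setminus Y$ is a 3-cycle.
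- If $h\in S$ is conjugate to $\omega h$, then its eigenvalues are $1,\omega,\omega^2$, so it is a 3-cycle.

**Lemma 4.** *The $Y$-orbits on the points of $\Delta$, and likewise on its lines, have the following lengths. Here $n=q_0^2-q_0+1$, and a dash marks a case that does not occur.*

| Type | $d=1$ | $d=3$ |
|---|---|---|
| (b) | – | $1,\ 1,\ 1$ |
| (c) | $y/3,\ y/3$ | $m^2$ (six times) |
| (d) | $y/3$ | $1,\ m^2,\ m^2,\ m^2$ |
| (e) | one orbit, of length $q$ or $q+1$ | $m,\ m,\ m$ |
| (f) | $y/y(q_0)$ | $y/y(q_0)$ |
| (f⁺) | – | $n^2/3,\ 3m^2/n,\ 3m^2/n$ |
| (g) | – | $m^2$ |
| (g⁺) | – | $m^2/3,\ m^2,\ m^2$ |
| (h) | $y/3$ | $m^2,\ m^2,\ m^2$ |
| (i) | – | $m^2,\ m^2$ |

*In types (f⁺) and (g⁺), the first orbit is shorter than the other two. In type (e) with $d=3$, the three orbits have different stabilizers and are permuted cyclically by $\pi$.*

*Proof.* By Lemma 2, we must find the classes of 3-cycles in $H$ and their centralizer orders.

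**Types (b) and (f).** In (b), the fixed vertices are the three eigenspaces of $g$. In (f), apply (U1) to $\mathrm{SU}(3,q_0)$.

**Types (c), (e) and (h).** Here $H=Z\times H_0$, and the elements of order 3 in $H_0$ are as follows.

- In (c), $H_0$ is a Frobenius group with complement of order 3. There are two classes, with centralizers of order 3.
- In (h), there is one class, with centralizer of order 3.
- In (e), $H_0\cong\mathrm{PGL}(2,q)$ has one class. The centralizer has order $q$, $q-1$ or $q+1$ according as $q\equiv0,1,2\pmod3$. It is cyclic in the last case.

All these elements are 3-cycles. In (c) and (h) they cyclically permute the eigenspaces of the torus, or of an element of order 7. In (e) we have $\pi\in\mathrm{SO}(3,q)$. Each class gives $d$ classes of $H$, with the centralizer order multiplied by $d$.

In (e) with $d=3$, a stabilizer $Y_u\cong C_3\times C_{q+1}$ contains exactly one involution. Since $\pi$ permutes the three involutions of $Y$ cyclically, the last assertion of the lemma follows.

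**Type (d).** If $d=1$, then $\langle\pi\rangle$ is a self-centralizing Sylow 3-subgroup of $H$, and $\pi$ is conjugate to $\pi^{-1}$. So there is one class. If $d=3$, take $H=Y.S_3$. The six diagonal 3-cycles form one class, with centralizer $Y$. The others are the $2y$ elements $w\in K\setminus Y$. Each has centralizer $Z\langle w\rangle$ of order 9, so they form three classes.

**Types (g) and (i).** The Sylow 3-subgroups are extraspecial of order 27 with centre $Z$. So every noncentral 3-element $h$ is conjugate in $H$ to $\omega h$, and is a 3-cycle. In $H/Z$, the elements of order 3 form one class of size 8 in (g), and two classes of size 40 in (i). These lift to classes of sizes 24 and 120, with centralizers of order 9.

**Type (g⁺).** As in (g), the normal subgroup $R=3^{1+2}$ contains one class of 24 three-cycles. Their centralizers now have order 27.

Let $P$ be one of the four Sylow 3-subgroups of $H$. These have order 81 and meet pairwise in $R$. Some 3-cycle of $R$ is central in $P$ modulo $Z$, and we may take it to be $g$. Then $P\le K$ and $|P\cap Y|=27$. So $P$ contains $6+54$ three-cycles, of which 36 lie outside $R$. Thus $H\setminus R$ contains 144 three-cycles, with 48 images in $H/Z$.

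In $\mathrm{ASL}(2,3)$, the elements of order 3 that are not translations form two mutually inverse classes of size 12 (those with fixed points) and two of size 24 (those without). Our 48 images are closed under conjugation and inversion, so they form the latter two classes. Since $g$ conjugates each $w\in P\setminus Y$ to $\omega^{\pm1}w$, these lift to two classes of size 72, with centralizers of order 9.

**Type (f⁺).** The 3-cycles of $H$ are represented projectively by the matrices $A\in\mathrm{GU}(3,q_0)$ with minimal polynomial $X^3-\mu$. Here $\mu=\det A$ ranges over the cyclic group of order $q_0+1$, and rescaling $A$ changes $\mu$ by an arbitrary cube in that group. Also $A$ is similar to $\omega A$. By (U1), there are therefore three classes in $H$.

If $\mu$ is a cube, the centralizer of $A$ in $\mathrm{GU}(3,q_0)$ has order $(q_0+1)^3$. Otherwise $A$ is irreducible and the order is $q_0^3+1$. Dividing by the $q_0+1$ scalars and multiplying by $|Z|$ gives centralizer orders $3(q_0+1)^2$, $3n$, $3n$ in $H$. The stated lengths follow from $3m=(q_0+1)n$. ∎

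Let $v'$ and $b'$ be the numbers of points and lines of $\Delta$. Both are at least 3, so (Q2) applies. Note also that orbits of type (c) are as long as possible: their stabilizer $Z\langle g\rangle$ fixes all of $\Delta$.

## 5. The case $d=1$

Here $y\in\{9,15,48\}$ or $y\ge81$. By Lemma 4, no orbit has length 1 or 4. In particular $Y$ fixes no vertex, so $\Delta$ is not a star or a dual star. Hence every vertex of $\Delta$ has at least two neighbours in $\Delta$.

By duality, assume that the point orbits are at least as long as the line orbits, and that the points have type (c) if that type occurs.

Suppose the lines do not have type (c). Then the lines of $\Delta$ form one orbit, say of length $\ell$. By Lemma 1, every point of $\Delta$ lies on exactly two of them, and the point orbits also have length $\ell$. So $\Delta$ is a grid whose two families are interchanged by $Y$, and $v'=\ell^2/4$. One point orbit would give $\ell=4$. Two would give $y/3=\ell=8$. Both are impossible.

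So points and lines both have type (c), and $v'=b'=2y/3$. The only grid with equally many points and lines has order $(1,1)$. Hence in all cases $\Delta$ has an order $(t',t')$, and $t'\le3$ by Lemma 1. Then $2y/3\in\{4,15,40\}$, which is again impossible.

## 6. The case $d=3$

We exclude the three possibilities in (Q2), dualizing as necessary in each.

### 6.1. $\Delta$ is not a thick quadrangle

Suppose $\Delta$ has order $(s',t')$ with $s',t'\ge2$. Choose a vertex $u$ in a longest $Y$-orbit, of type (c) if that type occurs. By duality, $u$ is a point. Lemma 1 bounds the number $t'+1$ of lines of $\Delta$ through $u$: each line orbit contributes at most two, and at most one unless its stabilizer is $Y_u$.

We go through the types of the lines. Type (b) has only three fixed lines, which is too few. Types (f) and (g) give $t'\le1$.

In the next four types $q$ is odd, so $m$ is even, and in type (g⁺) we have $6\mid m$. Each row contradicts the congruence $b'\equiv1\pmod{t'}$ given by (Q1).

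| Type | Bound | $b'$ | Obstruction |
|---|---|---|---|
| (e) | $t'\le3$ | $3m$ | $6\mid b'$ |
| (g⁺) | $t'\le4$ | $7m^2/3$ | $6\mid b'$ |
| (h) | $t'\le5$ | $3m^2$ | $6\mid b'$ and $b'\not\equiv1\pmod5$ |
| (i) | $t'\le3$ | $2m^2$ | $2\mid b'$ and $b'\not\equiv1\pmod3$ |

In type (f⁺) we have $t'\le4$, so $b'\le(t'+1)(t'^3+1)\le325$. But $q_0\ge5$ gives $b'>6m^2/n=2m(q_0+1)\ge504$.

In type (c), the points also have type (c). So $s'=t'\le11$ and $6m^2=(t'+1)(t'^2+1)$. Then $t'$ is odd and $3\mid t'+1$, so $t'\in\{5,11\}$. This gives $m^2\in\{26,244\}$, and neither is a square.

In type (d), $Y$ fixes a line. This line meets $t'(s'+1)$ other lines of $\Delta$ and misses the remaining $s't'^2$. Both sets are $Y$-invariant and the second is larger, so their sizes are $m^2$ and $2m^2$. Thus $s'(t'-2)=2$ and $(s',t')=(2,3)$. This violates the divisibility condition in (Q1).

### 6.2. $\Delta$ is not a grid

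Suppose it is. By Lemma 4, $v'\le6m^2$ whatever the type of the points. The group $K$ is generated by the elements of $Y\pi$, which have order 3, so it preserves both families of lines. The lines therefore do not have type (b), (e), (f) or (g), where $K$ is transitive on the lines of $\Delta$.

In types (c), (d), (h) and (i), each family contains an orbit of length $m^2$. So $v'\ge m^4\ge9m^2$.

In types (f⁺) and (g⁺), one family contains the short orbit and the other contains a long orbit. So $v'\ge nm^2\ge21m^2$ or $v'\ge m^4/3\ge12m^2$, respectively.

Each bound contradicts $v'\le6m^2$.

### 6.3. $\Delta$ is not a star

Suppose it is. The centre is fixed by $K$. Only types (b) and (d) have $Y$-fixed vertices, and $\pi$ moves those of type (b). So the points have type (d), and we identify them with frames. Write $x_h$ for the frame of eigenspaces of a 3-cycle $h$. The centre of $\Delta$ is $x_g$. Since all 3-cycles are conjugate, we have:

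> $(*)$ For every 3-cycle $h$, each line fixed by $h$ contains $x_h$, and each point fixed by $h$ is collinear with $x_h$.

**Step 1: a line stabilizer in $T$ is $3^2{:}Q_8$.**

Let $w\in Y\pi$. Each of $g,w$ cyclically permutes the eigenspaces of the other, so both fix the two distinct frames $x_g$ and $x_w$. By $(*)$, these points are collinear, and the line joining them is the only line fixed by both $g$ and $w$. In particular the lines do not have type (d), since in that action $g$ and $w$ have two common fixed vertices.

Count the pairs $(w,L)$, where $w\in Y\pi$ and $L$ is a line of $\Delta$ fixed by $w$. We have just shown that there are $|Y|$ pairs. A $\pi$-invariant $Y$-orbit of lines contributes $|Y|$ pairs, and any other orbit contributes none. So exactly one orbit is $\pi$-invariant, and the number of line orbits is $1$ modulo $3$. By Lemma 4, the lines have type (f) or (g).

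Suppose a line $L$ has stabilizer $\mathrm{SU}(3,q_0)$ with $q_0>2$, written in an orthonormal basis $e_1,e_2,e_3$. The number of frames defined over $\mathbb F_{q_0^2}$ that contain $\langle e_3\rangle$ is $q_0(q_0-1)/2\ge2$. Each is $x_h$ for a 3-cycle $h\in\mathrm{SU}(3,q_0)$, so each lies on $L$ by $(*)$. Let $a\in\mathbb F_{q^2}$ have order $q+1$. Then $\mathrm{diag}(a,a,a^{-2})$ fixes all these frames, and hence fixes $L$. This is impossible, because $a\notin\mathbb F_{q_0^2}$.

So the lines have type (g), or type (f) with $q_0=2$. In both cases a line stabilizer in $T$ is $3^2{:}Q_8\cong\mathrm{PSU}(3,2)$. Either $q\ge11$ is odd, or $q\ge32$ is a power of 2.

**Step 2: the fixed structure of an involution.**

Let $z\in T$ be an involution. A line stabilizer in $T$ has order 72 and one class of nine involutions. A point stabilizer in $T$ has order $18m^2$. It has one class of $3(q+1)$ involutions that interchange two members of the frame. For odd $q$ it also has one class of three diagonal involutions.

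By (U1) and Lemma 2, the orbits of $C_T(z)$ on the vertices fixed by $z$ have the following lengths.

| | Points | Lines |
|---|---|---|
| $q$ odd, $E=q(q-1)/2$ | $E,\ (q+1)E$ | $\tfrac14(q+1)mE$ |
| $q$ even, $E=q^3/8$ | $4E$ | $mE$ |

No orbit has length 1, so the fixed structure of $z$ is not a star or a dual star. If it were a grid or dual grid with families of unequal sizes, then $C_T(z)$ would preserve the families. They would have to be the two point orbits for odd $q$. That would give $(q+1)E^2$ lines, contrary to the table. So the fixed structure has an order $(s',t')$ with $s',t'\ge1$.

*Let $q$ be odd.* By (Q1),
$$(s'+1):(t'+1)=(q+2):\tfrac14(q+1)m.$$
The two numbers on the right are coprime integers, and $m\ge4$. So $s'\ge q+1$ and $t'\ge q$. Then $z$ fixes at least $(q+2)(q^2+q+1)>(q+2)E$ points, a contradiction.

*Let $q$ be even.* Now $m$ is odd, so for some integer $k$,
$$s'+1=4k,\qquad t'+1=mk,\qquad k(s't'+1)=q^3/8.$$
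Both $k$ and $s't'+1\ge4$ are powers of 2. Hence $0\equiv s't'+1\equiv2-mk\pmod4$, which forces $k=2$. Then $q^3/16=14m-6<5q$, which is false for $q\ge32$.

All the possibilities in (Q2) are now excluded, and the Theorem is proved. ∎
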